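\documentclass[leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem*{theo}{Theorem}
\newtheorem{ass}{Assertion}[section]
\newtheorem{cor}[ass]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\newtheorem{rem}[ass]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\CC{{\mathcal C}}
\def\EE{{\mathcal E}}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\mcm}{mcm}

\begin{document}

\title{\Large Inversion formula for the growth function of an\\ arbitrary monoid and its domain of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For a cancellative monoid $M$ with a discrete degree map, Saito proved the formal identity $P(t)N(t)=1$, where $P$ is the growth function and $N$ is a signed sum over a tree of towers. We extend the towers and the identity to all monoids with a discrete degree map, and study where the identity holds analytically. For Saito's series, the abscissae of absolute convergence in $s=-\log t$ satisfy
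\[
\sigma_N\ \le\ \max\{\sigma_P,\ \dim\partial M\},
\]
where $\dim\partial M$ is the Hausdorff dimension of the space of infinite towers. The bound is sharp. It proves Saito's conjecture $\sigma_N\le\sigma_P$ when there are only countably many infinite towers. In particular, the conjecture holds if every finite set has at most two minimal common multiples; it fails if three are allowed. For the towers of normal words, which exist in every monoid, we determine the abscissa of termwise absolute convergence exactly.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a monoid $M$ with unit group $G$ and a discrete degree map $\deg:M\to\R_{\ge0}$ (\S2). Its growth function is
\[
P_M(t):=\sum_{u\in M/G}t^{\deg(u)}.
\]
For cancellative $M$, Saito \cite[\S5 Theorem]{S1} showed that the inverse of $P_M(t)$, as a formal Dirichlet series, is the skew growth function
\begin{equation}\label{saito}
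N_M(t)=1+\sum_{T=(J_1,\dots,J_n)}(-1)^{\#J_1+\cdots+\#J_n-n+1}\sum_{\Delta\in|T|}t^{\deg(\Delta)}.
\end{equation}
The sum is over \emph{towers}. Here $J_1$ is a set of minimal non-units, $J_{k+1}$ is a subset of the set $\mcm(J_k)$ of minimal common right multiples of $J_k$, each $\#J_k\ge2$, and $|T|=\mcm(J_n)$. For $n=0$, $|T|$ consists of all minimal non-units.

Put $t=e^{-s}$, and let $\sigma_P$ and $\sigma_N$ be the abscissae of absolute convergence of $P_M$ and of its inverse. The formal identity becomes an identity of functions only where both series converge, and Saito conjectured that $\sigma_N\le\sigma_P$ \cite[Conjecture 5.6]{S1}.\footnote{The conjecture is stated there for an arbitrary ground set $I_0$. We consider the ground set of all minimal non-units, as in the main theorem of \cite{S1}.}

We recall what is known. If $M$ is finitely generated and has least common multiples, then $N_M$ is a finite sum \cite{AN}, and the question does not arise. Without least common multiples, $N_M$ has been computed in examples by Ishibe \cite{I}. For the positive cone of a quasi-lattice ordered group, Bruce, Laca, Ramagge and Sims \cite{BLRS} proved the identity at real $s>\sigma_P$, reading $N_M$ as a limit of finite sums. On the formal side, $1/P_M$ is expressed by a M\"obius function for monoids with finite factorizations \cite{CF}\cite{PDT} and for upper homogeneous posets \cite{H}, and by Anick's chains for connected graded algebras \cite{An}.

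This paper strengthens Saito's theorem in three respects (\S5 Theorem).

\smallskip
1. \emph{Cancellativity can be dropped.} We allow repeated elements in the stages of a tower. This gives a canonical inversion formula whenever $G$ acts freely on $M$, and it is \eqref{saito} term by term if $M$ is left cancellative. Applied to the set $L$ of normal words of $M$, the same construction yields Anick's chains, and an inversion formula with no hypothesis on $M$.

\smallskip
2. \emph{Only infinite towers can obstruct the conjecture.} The infinite towers form a metric space $\partial M$. For every left cancellative $M$ we prove
\begin{equation}\label{bound}
\sigma_N\le\max\{\sigma_P,\ \dim\partial M\}.
\end{equation}
No finiteness is assumed for the generators or for the sets $\mcm(J)$. For any $0\le\alpha<\beta$ there is a cancellative monoid with $\sigma_P=\alpha$ and $\sigma_N=\dim\partial M=\beta$. Thus the conjecture is false in general, and \eqref{bound} is a sharp replacement.

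\smallskip
3. \emph{For the towers of $L$, the domain of convergence is determined exactly.} For every $M$, the abscissa of termwise absolute convergence of $N_L$ equals
\[
\max\{\sigma_*,\ \dim\partial L\},
\]
where $\sigma_*\le\sigma_P$ is the supremum of the abscissae of the parts of fixed height.

\smallskip
The last formula is of the same type as the theorems of Furstenberg \cite{F} and Bishop and Jones \cite{BJ}, which identify a growth exponent with a Hausdorff dimension. Two devices in the proofs are borrowed: normalization by a divergent series, from Patterson \cite{P}, and the comparison of flows and cuts in a tree, as in Lyons \cite{Ly}.

In \S2 we define coincidences, which take the place of common multiples. Their towers are built in \S3. The generating functions and the dimension are introduced in \S4. The Theorem is stated and proved in \S5, and \S6 contains the examples.

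\section{Minimal coincidences}

To treat monoids and sets of normal words together, we allow products to vanish.

\begin{definition}
1. A \emph{partial monoid} is a set $M$ such that $M\sqcup\{0\}$ is a monoid with unit $1\in M$ and absorbing element $0$. A monoid is a partial monoid in which no product of two elements is $0$. We denote the unit group by $G$, and assume that $M_+:=M\setminus G$ is not empty.

2. A \emph{discrete degree map} is a map $\deg:M\to\R_{\ge0}$ such that i) $\deg^{-1}(0)=G$, ii) $\deg(uv)=\deg(u)+\deg(v)$ if $uv\ne0$, and iii) only finitely many cosets $uG$ have degree below any given bound.
\end{definition}

For monoids this agrees with \cite[\S4]{S1}. Indeed, in the setting there, each element of degree $0$ has a right inverse of degree $0$. So these elements form the group $G$, and $u,v$ divide each other from the left exactly when $uG=vG$.

We fix a discrete degree map, and let $d_{min}>0$ be its least value on $M_+$. In this section we assume
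\begin{equation*}
ug=u\quad(u\in M,\ g\in G)\quad\Longrightarrow\quad g=1.\tag{U}
\end{equation*}
This holds if $G$ is trivial, and also if $M$ is a left cancellative monoid.

\begin{definition}
An \emph{$M$-set} is a set $X$ with a map $\deg:X\to\R_{\ge0}$ and a right action of $M\sqcup\{0\}$ on $X\sqcup\{0\}$, where $x0=0m=0$, such that i) $\deg(xm)=\deg(x)+\deg(m)$ if $xm\neq0$, ii) $G$ acts freely on $X$, and iii) only finitely many $G$-orbits have degree below any given bound.

An element of $X$ is \emph{minimal} if it is not in $XM_+$. We let $B(X)$ be a set of representatives of the $G$-orbits of minimal elements.
\end{definition}

By (U), $M_+$ is an $M$-set. Let $X$ be any $M$-set, put $B=B(X)$, and consider
\[
\pi:B\times M\longrightarrow X\sqcup\{0\},\qquad (b,u)\mapsto bu .
\]
We give $(b,u)$ the degree $\deg(b)+\deg(u)$. The fibre over $x\in X$ is not empty, by induction on the degree. It is finite, since by ii) it meets each $G$-orbit of $B\times M$ at most once. It is a single point if $x$ is minimal.

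\begin{definition}
Let $J$ be a non-empty finite multiset of elements of $B$, and let $\#J$ be its size counted with multiplicity. A \emph{coincidence of type $J$} is a subset $S\subset B\times M$ whose first coordinates form the multiset $J$ and which satisfies
\[
\begin{array}{ll}
S\subset\pi^{-1}(x)\ \text{ for some }x\in X&\text{ if }\#J\ge2,\\
S\subset\pi^{-1}(0)&\text{ if }\#J=1.
\end{array}
\]
Its degree is the common degree of its members. The set of these coincidences is denoted by $X_J$. For $m\in M$, let $Sm$ be $\{(b,um)\mid(b,u)\in S\}$ if this set belongs to $X_J$, and $0$ otherwise.
\end{definition}

\begin{ass}\label{derived}
Each $X_J$ is an $M$-set, and $\bigsqcup_JX_J$ has only finitely many $G$-orbits of degree below any given bound. Every $S\in X_J$ satisfies $\deg(S)\ge\max_{b\in J}\deg(b)+d_{min}$.
\end{ass}

\begin{proof}
We have $Sm=0$ exactly when two members of $S$ become equal, or some $um$ vanishes, or (for $\#J\ge2$) $xm$ vanishes. Each of these events persists under further multiplication, so we have an action. If $Sg=S$, then $xg=x$ in case $\#J\ge2$, and $ug=u$ in case $\#J=1$. Hence $g=1$. The finiteness follows from that for $X$ and $B\times M$, since the fibres over $X$ are finite. Finally, if $u\in G$, then $bu$ is a minimal element of $X$, so $(b,u)$ lies in no coincidence.
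\end{proof}

\section{Tower of minimal coincidences}

\begin{definition}
Assume (U). We define \emph{towers} $T=(J_1,\dots,J_n)$ of \emph{height} $n$, and $M$-sets $X_T$, by induction. The empty sequence is a tower, and $X_\emptyset:=M_+$. The \emph{top} of a tower is $|T|:=B(X_T)$. If $J$ is a non-empty finite multiset of elements of $|T|$ with $(X_T)_J\ne\emptyset$, then $(T,J)$ is a tower, called a \emph{successor} of $T$, and $X_{(T,J)}:=(X_T)_J$. We put
\[
d(T):=\max_{b\in J_n}\deg(b),\qquad d(\emptyset):=0 .
\]
\end{definition}

The towers form a countable rooted tree. Up to isomorphism, it does not depend on the chosen representatives. By Assertion \ref{derived}, a tower of height $n$ has $d(T)\ge nd_{min}$, and the elements of $X_T$ have degree at least $(n+1)d_{min}$. We describe two cases.

\medskip\noindent
{\bf 1. Left cancellative monoids.} Let $X$ be a right ideal of a left cancellative monoid $M$. Then $\pi^{-1}(0)$ is empty, and a fibre contains at most one pair with a given first coordinate. So $X_J$ is empty unless $J$ is a set with $\#J\ge2$, and in that case $\pi$ identifies $X_J$ with the right ideal $\bigcap_{b\in J}bM$. Hence the towers are exactly those of \cite{S1}, with
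\begin{equation}\label{ideal}
X_T=\bigcap_{b\in J_n}bM,\qquad |T|=\mcm(J_n)\qquad(n\ge1).
\end{equation}

\medskip\noindent
{\bf 2. Normal words.} Let $M$ be any monoid with a discrete degree map; (U) is not assumed. Choose a set $A$ of representatives of the cosets $uG$ of minimal non-units, and order it totally. In the set $A^*$ of words, only finitely many have degree below a given bound. By induction on the degree, every coset in $M/G$ is represented by a word. The lexicographically least such word is called \emph{normal}. Let $L$ be the set of normal words. It contains $A$.

\begin{ass}\label{factor}
Every factor of a normal word is normal.
\end{ass}

\begin{proof}
Let $w=xyz$, and suppose that $y'<y$ represents the same coset as $y$, say $y=y'g$ in $M$. Let the word $z'$ represent $gzG$. Then $xy'z'$ represents the same coset as $w$. Since $y$ and $y'$ have equal degree, neither is a prefix of the other. Thus $xy'z'<w$, and $w$ is not normal.
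\end{proof}

So $L$ is a partial monoid, in which the product is the concatenation if this is normal and $0$ otherwise. Its unit group is trivial, and $L\to M/G$ is a bijection preserving degrees.

\begin{definition}
A \emph{chain} (cf.\ \cite{An}) is a sequence $c=(u_1,\dots,u_n)$ of normal words, called its \emph{pieces}, such that $u_1\in A$ and, for $1\le k<n$, the word $u_ku_{k+1}$ is not normal while all its proper prefixes are. Its degree is that of its word $u_1\cdots u_n$. Let $\CC_n$ be the set of chains with $n\ge0$ pieces, and $\CC:=\bigcup_n\CC_n$. A chain \emph{extends} $c$ if $c$ is an initial segment of it, equality being allowed.
\end{definition}

The word of a chain determines its pieces, one after another. We therefore identify a chain with its word.

In a right ideal $X$ of $L$, each word has exactly one prefix in $B(X)$. So $X_J$ is empty for $\#J\ge2$, and $X_{\{u\}}$ is the right ideal $\{x\in L\mid ux\notin L\}$, up to a shift of degree. Consequently, the towers $T$ of $L$ of height $n$ are the chains $c\in\CC_n$ which have a proper extension, and $d(T)=\deg(c)$. The pairs $(T,\Delta)$ with $T$ of height $n$ and $\Delta\in|T|$ correspond to all chains in $\CC_{n+1}$, and $\deg(\Delta)$ is the degree of the chain.

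A final segment of a chain need not be a chain. The following substitute is the basis of our estimates.

\begin{ass}\label{restart}
Let $(u_1,\dots,u_m)$ be a chain and $0\le n<m$. Then
\[
u_{n+1}\cdots u_m=y\,c'
\]
for a proper, possibly empty, prefix $y$ of $u_{n+1}$ and a chain $c'\in\CC_{m-n}$.
\end{ass}

\begin{proof}
Let $w=u_1\cdots u_m$, and let $w(i,j]$ be its factor in the positions $i+1,\dots,j$. Let $\phi(i)$ be the least $j$ for which $w(i,j]$ is not normal. Put $\phi(i)=\infty$ if there is none, and $\phi(\infty)=\infty$. By Assertion \ref{factor}, $\phi$ is non-decreasing. Let $p_k$ be the length of $u_1\cdots u_k$, and $p_{m+1}=\infty$. Positions $q_0<\dots<q_h=p_m$ cut $w(q_0,p_m]$ into a chain exactly when
\[
q_1=q_0+1,\qquad q_{k+2}=\phi(q_k)\quad(0\le k<h),\qquad\text{where }q_{h+1}=\infty.
\]
In particular, $p_{k+2}=\phi(p_k)$ for $0\le k<m$.

Put $h=m-n$ and $r=\lfloor h/2\rfloor$. Since $\phi^r(p_n)=p_{n+2r}<p_{n+2r+1}=\phi^r(p_{n+1})$, there is an integer $i$ with $p_n\le i<p_{n+1}$ and $\phi^r(i)<\phi^r(i+1)$. Take the least such $i$ if $h$ is even, and the greatest if $h$ is odd. Put $q_{2j}=\phi^j(i)$ and $q_{2j+1}=\phi^j(i+1)$. The choice of $i$ gives $q_h=p_m$, and $q_{2j}<q_{2j+1}$ for $j\le r$. For $2j+1\le h$, monotonicity gives
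\[
q_{2j+1}\le p_{n+2j+1}<p_{n+2j+2}\le q_{2j+2}.
\]
Thus $q_0<\dots<q_{h+1}$, which forces $q_{h+1}=\infty$. We take $y=w(p_n,i]$ and $c'=w(i,p_m]$.
\end{proof}

\section{Generating functions and the dimension $\dim\partial M$}

Let $R_\Z$ be the ring of formal Dirichlet series $f=\sum_{d\ge0}a_dt^d$ with $a_d\in\Z$, having finitely many terms below each bound. The \emph{abscissa} of $f$ is
\[
\ab(f):=\inf\Bigl\{\sigma>0\ \Big|\ \sum_d|a_d|e^{-\sigma d}<\infty\Bigr\}\in[0,\infty].
\]
For a set $W$ of words, $\ab(W)$ is the abscissa of $\sum_{w\in W}t^{\deg(w)}$.

\medskip\noindent
{\bf 1. Growth function.} For an $M$-set $X$, or for $X=M$, put $P_X(t):=\sum_{x\in X/G}t^{\deg(x)}$. The series $P_M$ has constant term $1$, so it is invertible in $R_\Z$. We put
\[
\sigma_P:=\ab(P_M),\qquad\sigma_N:=\ab(1/P_M).
\]

\medskip\noindent
{\bf 2. Skew growth function.} Assume (U). Put $\varepsilon(J):=(-1)^{\#J-1}$ if $\#J\ge2$, and $\varepsilon(J):=-1$ if $\#J=1$. For a tower, put $\varepsilon(T):=\varepsilon(J_1)\cdots\varepsilon(J_n)$. We define
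\[
N_M(t):=1-\sum_T\varepsilon(T)\sum_{\Delta\in|T|}t^{\deg(\Delta)}.
\]
Terms of bounded degree come from towers of bounded height, and Assertion \ref{derived} shows inductively that they are finite in number. So $N_M\in R_\Z$. By \S3, this is the series \eqref{saito} if $M$ is a left cancellative monoid, and
\[
N_L(t)=\sum_{n\ge0}(-1)^n\sum_{c\in\CC_n}t^{\deg(c)}.
\]
Thus $\ab(\CC)$ is the abscissa of \emph{termwise} absolute convergence of $N_L$, that is, before terms of equal degree are collected. We put
\[
\sigma_*:=\sup_n\ \ab(\CC_n).
\]
Since $\CC_n\subset L^n$, we have $\sigma_*\le\sigma_P$.

\medskip\noindent
{\bf 3. Infinite towers.} Assume (U). An \emph{infinite tower} is a sequence $(J_1,J_2,\dots)$ all of whose finite initial segments are towers. Let $\partial M$ be the set of these.

\begin{definition}
A \emph{cut} is a set $\Pi$ of towers containing an initial segment of every infinite tower. For $\sigma>0$, we call $\partial M$ \emph{$\sigma$-null} if the infimum of $\sum_{T\in\Pi}e^{-\sigma d(T)}$ over all cuts is $0$. We put
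\[
\dim\partial M:=\inf\{\sigma>0\mid\partial M\text{ is $\sigma$-null}\}\in[0,\infty].
\]
\end{definition}

This is the Hausdorff dimension for the metric in which two distinct infinite towers have distance $e^{-d(T)}$, where $T$ is their longest common initial segment. The set $\partial M$ is $\sigma$-null for all $\sigma>\dim\partial M$. Since $d(T)\ge nd_{min}$, a countable $\partial M$ is $\sigma$-null for all $\sigma>0$.

\begin{ass}\label{flow}
Let $\sigma,C>0$, and let $\theta\ge0$ be a function on towers with
\[
\theta(\emptyset)=1,\qquad\theta(T)\le\sum_{T'\text{ successor of }T}\theta(T'),\qquad\theta(T)\le Ce^{-\sigma d(T)}.
\]
Then $\partial M$ is not $\sigma$-null.
\end{ass}

\begin{proof}
Otherwise some cut $\Pi$ has $\sum_{T\in\Pi}\theta(T)<1$. Let $m(T)$ be the sum of $\theta$ over the members of $\Pi$ which have $T$ as an initial segment. Then $\theta(\emptyset)>m(\emptyset)$. If $\theta(T)>m(T)$, then $T\notin\Pi$, so $m(T)$ is the sum of $m(T')$ over the successors $T'$. Hence some successor has $\theta(T')>m(T')$. Continuing, we obtain an infinite tower with no initial segment in $\Pi$, a contradiction.
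\end{proof}

\section{Inversion formula and its domain of convergence}

For a monoid $M$, we order $M/G$ by left divisibility and write $\mu(u)$ for the value $\mu(1,u)$ of its M\"obius function.

\begin{theo}
Let $M$ be a monoid with a discrete degree map, and let $L$ be its partial monoid of normal words, for any choice and ordering of $A$.

\smallskip
{\rm 1.} We have $P_M\cdot N_L=1$ in $R_\Z$. If $M$ satisfies {\rm(U)}, then also $P_M\cdot N_M=1$.

\smallskip
{\rm 2.} Let $M$ be left cancellative. Then $N_M(t)=\sum_{u\in M/G}\mu(u)t^{\deg(u)}$. If $P_M(e^{-\sigma})<\infty$ and $\partial M$ is $\sigma$-null, then $\sum_{u}|\mu(u)|e^{-\sigma\deg(u)}<\infty$. In particular,
\[
\sigma_N\le\max\{\sigma_P,\ \dim\partial M\}.
\]

{\rm 3.} If $P_M(e^{-\sigma})<\infty$, then $\sum_{c\in\CC}e^{-\sigma\deg(c)}$ is finite if and only if $\partial L$ is $\sigma$-null. In all cases,
\[
\sigma_N\le\ab(\CC)=\max\{\sigma_*,\ \dim\partial L\}.
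\]
\end{theo}

\begin{proof}[Proof of 1]
Since $P_L=P_M$ and $L$ satisfies (U), it suffices to prove $P_MN_M=1$ for a partial monoid $M$ with (U). Let $X$ be an $M$-set, $B=B(X)$, and $n(x)=\#\pi^{-1}(x)$ for $x\in X$. As $G$ acts freely on $X$, counting orbits gives
\begin{align*}
P_M\sum_{b\in B}t^{\deg(b)}-\sum_{\#J=1}P_{X_J}&=\sum_{x\in X/G}n(x)\,t^{\deg(x)},\\
\sum_{\#J=k}P_{X_J}&=\sum_{x\in X/G}\binom{n(x)}{k}t^{\deg(x)}\qquad(k\ge2).
\end{align*}
Since $\sum_{k\ge1}(-1)^{k-1}\binom nk=1$ for $n\ge1$, we obtain
\[
P_X=P_M\sum_{b\in B}t^{\deg(b)}+\sum_J\varepsilon(J)P_{X_J}.
\]
Starting from $X=M_+$ and applying this $n$ times, we find
\[
P_M-1=P_M\sum_{\text{height}(T)<n}\varepsilon(T)\sum_{\Delta\in|T|}t^{\deg(\Delta)}+\sum_{\text{height}(T)=n}\varepsilon(T)P_{X_T}.
\]
The last sum has no term of degree less than $(n+1)d_{min}$. Let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of 2]
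The relations $\sum_{u\le v}\mu(u)=0$ for $v\ne1$ define $\mu$, together with $\mu(1)=1$. Left multiplication by $u$ is a poset isomorphism $M/G\to uM/G$ which raises degrees by $\deg(u)$. Therefore
\[
P_M\sum_u\mu(u)t^{\deg(u)}=\sum_vt^{\deg(v)}\sum_{u\le v}\mu(u)=1,
\]
and part 1 gives the first claim.

For $f:M/G\to\R$, let $\check f$ be the unique function with $f(v)=\sum_{u\le v}\check f(u)$ for all $v$. Put
\[
\|f\|_D:=\sum_{\deg(u)\le D}|f(u)|e^{-\sigma\deg(u)},\qquad\|f\|:=\sup_D\|f\|_D .
\]
For a union $X$ of cosets, let $\one_X$ be the indicator function of $X/G$. The transform of $\one_{uM}$ is $\one_{uG}$. The transform of $\one_{uG}$ is the translate of $\mu$ under the above isomorphism, extended by zero. By linearity,
\begin{equation}\label{conv}
\|\check f\|_D\le\|f\|\cdot\|\mu\|_D .
\end{equation}

Suppose that $\|\mu\|=\infty$. On the space of all $f$ with $\|f\|<\infty$, define
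\[
\vartheta(f):=\limsup_{D\to\infty}\ \|\check f\|_D/\|\mu\|_D .
\]
This is a seminorm, and $\vartheta(f)\le\|f\|$ by \eqref{conv}. The space contains every $\one_X$, because $P_M(e^{-\sigma})<\infty$. We have $\vartheta(\one_{uM})=0$ for all $u$, and $\vartheta(\one_G)=1$. We check that $\theta(T):=\vartheta(\one_{X_T})$ satisfies the conditions of Assertion \ref{flow}.

First, $\theta(\emptyset)=\vartheta(\one_M-\one_G)=1$. Secondly, let $F$ be a finite subset of $|T|$. By inclusion and exclusion, $\one_{FM}$ is a signed sum of the indicator functions of $\bigcap_{b\in J}bM$ for $\emptyset\ne J\subset F$. The terms with $\#J=1$ have seminorm $0$, and the other non-zero terms belong to distinct successors $T'$ of $T$. So
\[
\theta(T)\le\|\one_{X_T}-\one_{FM}\|+\sum_{T'}\theta(T').
\]
The first term on the right tends to $0$ as $F$ exhausts $|T|$. Thirdly, by \eqref{ideal}, $X_T\subset bM$ for some $b$ of degree $d(T)$. Hence $\theta(T)\le\|\one_{bM}\|=P_M(e^{-\sigma})e^{-\sigma d(T)}$.

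It follows that $\partial M$ is not $\sigma$-null, contrary to the hypothesis.
\end{proof}

For part 3 we need two estimates. Given $\tau>0$, let $Z_D(c)$ be the sum of $e^{-\tau\deg(c')}$ over all chains $c'$ which extend $c$ and have degree at most $D$. Put $Z_D:=Z_D(\emptyset)$. For a non-empty chain $c=(u_1,\dots,u_n)$, put
\[
\lambda(c):=\deg(u_n)/\deg(c).
\]

\begin{ass}\label{shadow}
With $C:=(1-e^{-\tau d_{min}})^{-1}$, we have
\begin{align}
Z_D(c)&\le P_M(e^{-\tau})\,e^{-\tau\deg(c)}Z_D,\label{sh1}\\
Z_D(c)&\le C\,e^{-\tau(1-\lambda(c))\deg(c)}Z_D\qquad(c\ne\emptyset).\label{sh2}
\end{align}
\end{ass}

\begin{proof}
By Assertion \ref{restart}, each extension of $c$ is a word $c\,y\,c'$ with $y\in L$ and $c'\in\CC$. This gives \eqref{sh1}. Applying Assertion \ref{restart} one piece earlier, we can also write it as $u_1\cdots u_{n-1}\,y\,c'$ with $y$ a prefix of $u_n$. There is at most one such $y$ of each length, so the sum of $e^{-\tau\deg(y)}$ is at most $C$. This gives \eqref{sh2}.
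\end{proof}

The bound \eqref{sh2} does not require convergence of $P_M$, but it is weak when the last piece is long. We show next that chains with long pieces are exponentially rare if $\sigma_*<\ab(\CC)$.

\begin{ass}\label{rare}
Suppose $\sigma_*<\infty$. Then $\delta:=\ab(\CC)$ is finite. For $0<\eta<1$ and an integer $K\ge1$, let $\EE(\eta,K)$ be the set of non-empty chains $c$ having a block of at most $K$ consecutive pieces of total degree at least $\eta\deg(c)$. Then
\[
\ab(\EE(\eta,K))\le\delta-\eta(\delta-\sigma_*).
\]
\end{ass}

\begin{proof}
Since $\CC_1=A$ has finite abscissa, there is $\kappa>0$ with $\sum_{a\in A}e^{-\kappa\deg(a)}<1$. Then $\sum_{y\in A^*}e^{-\kappa\deg(y)}<\infty$, and so $\delta\le\kappa$.

Fix an integer $H\ge1$. Let $c=(u_1,\dots,u_m)\in\EE(\eta,K)$, with block $u_i,\dots,u_j$. Among any $H$ pieces of $c$ there is a \emph{short} one, of degree at most $\deg(c)/H$.

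If $m-j\ge H$, choose a short piece $u_{r+1}$ among the $H$ pieces following the block, and write $u_{r+1}\cdots u_m=y_2c_3$ by Assertion \ref{restart}. Otherwise put $r=m$, and let $y_2,c_3$ be empty. If $i>H$, choose a short piece $u_{l+1}$ among the $H$ pieces preceding the block. Put $c_1=(u_1,\dots,u_l)$, and write $u_{l+1}\cdots u_r=y_1c_2$ by Assertion \ref{restart} for the chain $(u_1,\dots,u_r)$. Otherwise let $c_1,y_1$ be empty and $c_2=(u_1,\dots,u_r)$. In all cases
\[
c=c_1\,y_1\,c_2\,y_2\,c_3 ,
\]
where the $c_k$ are chains, $\deg(y_k)\le\deg(c)/H$, and $c_2$ has at most $K+2H$ pieces. The word $c_2$ contains the block, so $\deg(c_2)\ge\eta\deg(c)$.

Let $\epsilon>0$ and $\rho:=\delta+\epsilon-\eta(\delta-\sigma_*)+2\kappa/H$. Then
\[
\rho\deg(c)\ge(\delta+\epsilon)\deg(c_1c_3)+(\sigma_*+\epsilon)\deg(c_2)+\kappa\deg(y_1y_2).
\]
The five factors determine $c$. So the sum of $e^{-\rho\deg(c)}$ over $\EE(\eta,K)$ is bounded by a product of five convergent series. Let $\epsilon\to0$ and $H\to\infty$.
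\end{proof}

\begin{proof}[Proof of 3]
The towers of height $n$ form a cut. Letting $n\to\infty$, we see that $\partial L$ is $\sigma$-null whenever $\sum_{c}e^{-\sigma\deg(c)}<\infty$. In particular,
\[
\delta:=\ab(\CC)\ge\max\{\sigma_*,\dim\partial L\}.
\]
Also $\sigma_N\le\delta$ by part 1.

\smallskip
a) Suppose that $P_M(e^{-\sigma})<\infty$ and $\sum_ce^{-\sigma\deg(c)}=\infty$. Take $\tau=\sigma$ and put $\theta(c):=\limsup_{D}Z_D(c)/Z_D$. Then $\theta(\emptyset)=1$, and $\theta(c)\le P_M(e^{-\sigma})e^{-\sigma\deg(c)}$ by \eqref{sh1}. We have $Z_D(c)\le1+\sum_{c'}Z_D(c')$, where $c'$ runs over the extensions of $c$ by one piece. The bounds \eqref{sh1} for $Z_D(c')/Z_D$ are summable over $c'$, so Fatou's lemma gives $\theta(c)\le\sum_{c'}\theta(c')$. Moreover, $\theta$ vanishes on chains without a proper extension, so only towers contribute. By Assertion \ref{flow}, $\partial L$ is not $\sigma$-null. This proves the first claim.

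\smallskip
b) Now suppose, for a contradiction, that $\delta>\max\{\sigma_*,\dim\partial L\}$. By Assertion \ref{rare}, $\delta$ is finite. Choose $\sigma$ and $0<\eta<1$ with $\dim\partial L<\sigma<(1-\eta)\delta$. Next choose $0<\eta'<1$ and $\tau<\delta$ with
\[
(1-\eta)\tau>\sigma,\qquad\tau':=(1-\eta')\tau>\delta-\tfrac\eta2(\delta-\sigma_*).
\]
Finally, choose $K$ with $(1-\eta')^{K-1}\le\frac12$, and put $\EE:=\EE(\eta/2,K)$. Let $C$ be as in Assertion \ref{shadow}. By Assertion \ref{rare}, there is $R>0$ with
\begin{equation}\label{tail}
\sum_{c\in\EE,\ \deg(c)>R}e^{-\tau'\deg(c)}\le\frac1{4C}.
\end{equation}
We shall show that $Z_D$ is bounded, which contradicts $\tau<\delta$. For $c=(u_1,\dots,u_m)$, write $c^i:=(u_1,\dots,u_i)$. Call $c$ \emph{steep} if $\deg(c^i)>R$ and $\lambda(c^i)>\eta$ for some $i$.

\smallskip
c) Let $c$ be steep, with $i$ as above. Let $j$ be the first index after $i$ with $\lambda(c^j)\le\eta'$, or $j=m$ if there is none. We claim that $c^j\in\EE$.

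If $\deg(c^j)\le2\deg(c^i)$, the single piece $u_i$ is a suitable block. Otherwise put $k:=\max\{i,j-K\}$. Then $\deg(c^k)\le\frac12\deg(c^j)$. This is clear if $k=i$. If $k>i$, then $\lambda(c^l)>\eta'$ for the $K-1$ indices $k<l<j$, and so $\deg(c^k)\le(1-\eta')^{K-1}\deg(c^{j-1})$. Hence $u_{k+1},\dots,u_j$ is a suitable block, and the claim holds.

Thus a steep chain either occurs in the sum \eqref{tail}, or extends a chain which occurs there and has $\lambda\le\eta'$. By \eqref{sh2} and \eqref{tail}, the steep chains contribute at most $1+\frac14Z_D$ to $Z_D$.

\smallskip
d) The chains which are not steep form a tree. It is locally finite, since in this tree an extension of $c$ by one piece has degree at most $\max\{R,\deg(c)/(1-\eta)\}$. As $\partial L$ is $\sigma$-null, there is a cut $\Pi$ with
\[
\sum_{c\in\Pi}e^{-\sigma\deg(c)}<\min\Bigl\{\frac1{4C},\ e^{-\sigma R}\Bigr\}.
\]
By K\"onig's lemma, the number $Q$ of non-steep chains which extend no member of $\Pi$ is finite. Every other non-steep chain extends a non-steep $c\in\Pi$. Such a $c$ has degree greater than $R$, so $\lambda(c)\le\eta$, and \eqref{sh2} gives $Z_D(c)\le Ce^{-\sigma\deg(c)}Z_D$. Hence the non-steep chains contribute at most $Q+\frac14Z_D$.

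\smallskip
By c) and d), $Z_D\le2(Q+1)$ for all $D$. This completes the proof.
\end{proof}

\begin{cor}\label{countable}
Let $M$ be a left cancellative monoid with a discrete degree map and at most countably many infinite towers. Then $N_M(e^{-s})$ converges absolutely at every $s$ at which $P_M(e^{-s})$ does, and $P_M(e^{-s})N_M(e^{-s})=1$ there. This applies in each of the following cases.

{\rm i)} The towers have bounded height. For instance, every finite set with a common right multiple has a least one.

{\rm ii)} $\#\mcm(J)\le2$ for every finite set $J$.
\end{cor}

\begin{proof}
Apply part 2. In case i), $\partial M$ is empty. In case ii), a tower of positive height has at most one successor, so an infinite tower is determined by its first stage.
\end{proof}

Part 3 also gives a sufficient condition for the property asked for in \cite[Problem 5.7]{S1}, in the stronger form of the footnote there.

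\begin{cor}
Let $M$ be a monoid with a discrete degree map and $\max\{\sigma_*,\dim\partial L\}<\sigma_P$. Then $1/P_M(e^{-s})$ extends holomorphically to a half plane containing the line $\Re(s)=\sigma_P$. It vanishes at $s=\sigma_P$, and no zero on that line has higher order.
\end{cor}

\begin{proof}
We have $\sigma_P\le\kappa<\infty$, with $\kappa$ as in the proof of Assertion \ref{rare}. The extension is $N_L(e^{-s})$, by part 3. By Landau's theorem, a Dirichlet series with non-negative coefficients is singular at its abscissa of convergence \cite[Theorem 10]{HR}. Hence $N_L$ vanishes at $\sigma_P$. The last claim follows from $|P_M(e^{-s})|\le P_M(e^{-\Re(s)})$ for $\Re(s)>\sigma_P$.
\end{proof}

\section{Examples and sharpness}

\begin{example}
{\bf 1.} Let $M=\langle a,b,c\mid ab=ac\rangle$, with generators of degree $1$. Its elements correspond to the words avoiding $ac$. No two generators have a common right multiple, so \eqref{saito} would give $1-3t$. The only coincidences for $M_+$ are the sets $\{(a,bw),(a,cw)\}$ with $w\in M$, and they form an $M$-set isomorphic to $M$ up to a shift of degree by $2$. So $(\{a,a\})$ is the only tower of positive height, and we get the correct inverse $N_M=1-3t+t^2$.

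\medskip\noindent
{\bf 2.} Let $M$ be the monoid of integral $2\times2$ matrices with non-zero determinant, with $\deg=\log|\det|$ (see \cite{S2}). Then $M/G$ is the set of subgroups of finite index in $\Z^2$, and Corollary \ref{countable} i) applies. For a prime $p$, any two of the $p+1$ subgroups of index $p$ meet in $p\Z^2$. So \eqref{saito} has $2^{p+1}-p-2$ terms of degree $2\log p$, and it converges termwise absolutely for no $s$. Thus part 2 of the Theorem cannot be proved by estimating the terms of \eqref{saito} separately.

\medskip\noindent
{\bf 3.} We show that \eqref{bound} is sharp. Consider the Veronese monoid
\[
V:=\{v\in\Z_{\ge0}^3\mid v_1+v_2+v_3\text{ is even}\},
\]
with $\deg$ a linear form which is positive on the unit vectors $e_i$. Let $\gamma_1,\gamma_2,\gamma_3$ be the degrees of the three vectors $e_i+e_j$ with $i<j$. Sorting the elements by their residues modulo $2$ gives the classical formula
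\[
P_V(t)=\frac{1+t^{\gamma_1}+t^{\gamma_2}+t^{\gamma_3}}{\prod_{i=1}^3(1-t^{2\deg(e_i)})}.
\]
Let $v$ be the coordinatewise maximum of a finite set $J\subset V$. Then $\mcm(J)$ is $\{v\}$ if $v\in V$, and $\{v+e_1,v+e_2,v+e_3\}$ otherwise. The second case occurs for the first stage $J=\{2e_1,e_1+e_2\}$.

A tower with a top of the second kind has four successors. The three pairs give tops of the same kind, with $v$ replaced by $v+e_i+e_j$. The triple gives a top with one element, and the tower ends. So $\partial V$ is a finite non-empty union of copies of $\{1,2,3\}^{\Z_{>0}}$, and the tower coded by $(k_1,\dots,k_n)$ has $d(T)=\gamma_{k_1}+\dots+\gamma_{k_n}+O(1)$. Therefore $\dim\partial V$ is the root $\beta$ of
\begin{equation}\label{moran}
e^{-\beta\gamma_1}+e^{-\beta\gamma_2}+e^{-\beta\gamma_3}=1.
\end{equation}
Indeed, cuts of fixed height show that $\partial V$ is $\sigma$-null for $\sigma>\beta$. The product measure with weights $e^{-\beta\gamma_k}$ shows that it is not $\beta$-null.

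Given $\beta>0$, take $\deg(e_i)=\gamma/2$ for all $i$, where $\gamma=(\log3)/\beta$. Then
\[
N_V(t)=\frac{(1-t^\gamma)^3}{1+3t^\gamma},\qquad\sigma_P=0,\qquad\sigma_N=\dim\partial V=\beta .
\]
So \emph{Conjecture 5.6 of {\rm\cite{S1}} fails for a submonoid of $\Z^3$ in which $\#\mcm(J)\le3$ for all finite $J$}. The number $2$ in Corollary \ref{countable} ii) is therefore optimal.

For $0<\alpha<\beta$, let $F$ be the free monoid on two letters of degree $(\log2)/\alpha$, and put $M=V\times F$. The first stage of a tower of $M$ contains at most one letter of $F$, and the $F$-coordinate is constant from then on. So $\partial M$ has the same description as $\partial V$. Moreover $N_M=(1-2t^{(\log2)/\alpha})N_V$, and the first factor vanishes only on $\Re(s)=\alpha$. Thus
\[
\sigma_P=\alpha,\qquad\sigma_N=\dim\partial M=\beta .
\]

\medskip\noindent
{\bf 4.} Both terms in the maximum of part 3 are needed. The free monoid on letters of degrees $\log2,\log3,\log4,\dots$ has $\sigma_*=1$ and $\partial L=\emptyset$.

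On the other hand, let $k\ge3$ and $M=\{(0,0)\}\cup(\Z_{>0}\times\Z/k)$, graded by the first coordinate. Its poset and its growth function $(1+(k-1)t)/(1-t)$ appear in \cite[Example 3]{H}. Order the letters $a_i=(1,i)$ by $a_0<\dots<a_{k-1}$. The non-empty normal words are the words $a_0^na_i$, and the chains are the sequences of letters in which $a_0$ occurs at most in the last place. So $\sigma_*=0$ and $\dim\partial L=\log(k-1)=\sigma_N$.
\end{example}

\begin{rem}
The Theorem gives the exact abscissa only for termwise convergence of $N_L$. For $\sigma_N$, which is measured after collecting terms of equal degree, it gives upper bounds. These are attained in Examples 3 and 4, but \eqref{bound} can be strict even when $\sigma_N>\sigma_P$. For $V$ with $\deg(v)=(v_1+v_2+3v_3)/2$, equation \eqref{moran} gives $\dim\partial V=\log2$. The numerator of $P_V$ is $1+t+2t^2$, whose roots have modulus $2^{-1/2}$, so $\sigma_N=\frac12\log2$.
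\end{rem}

\begin{thebibliography}{B-L-R-S}
\bibitem[A-N]{AN} M. Albenque and P. Nadeau, Growth function for a class of monoids, FPSAC 2009, DMTCS Proc. AK (2009), 25--38.
\bibitem[An]{An} D. Anick, On the homology of associative algebras, Trans. Amer. Math. Soc. 296 (1986), 641--659.
\bibitem[B-J]{BJ} C. Bishop and P. Jones, Hausdorff dimension and Kleinian groups, Acta Math. 179 (1997), 1--39.
\bibitem[B-L-R-S]{BLRS} C. Bruce, M. Laca, J. Ramagge and A. Sims, Equilibrium states and growth of quasi-lattice ordered monoids, arXiv:1709.07606.
\bibitem[C-F]{CF} P. Cartier and D. Foata, Probl\`emes combinatoires de commutation et r\'earrangements, Lecture Notes in Math. 85, Springer, 1969.
\bibitem[F]{F} H. Furstenberg, Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation, Math. Systems Theory 1 (1967), 1--49.
\bibitem[H-R]{HR} G. H. Hardy and M. Riesz, The general theory of Dirichlet's series, Cambridge Univ. Press, 1915.
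\bibitem[H]{H} S. Hopkins, A note on M\"obius functions of upho posets, arXiv:2202.12103.
\bibitem[I]{I} T. Ishibe, The skew growth functions $N_{M,\deg}(t)$ for the monoid of type $\mathrm{B_{ii}}$ and others, arXiv:1302.5736.
\bibitem[Ly]{Ly} R. Lyons, Random walks and percolation on trees, Ann. Probab. 18 (1990), 931--958.
\bibitem[P]{P} S. J. Patterson, The limit set of a Fuchsian group, Acta Math. 136 (1976), 241--273.
\bibitem[P-D-T]{PDT} L. Poinsot, G. Duchamp and C. Tollu, M\"obius inversion formula for monoids with zero, arXiv:0911.4821.
\bibitem[S1]{S1} K. Saito, Inversion formula for the growth function of a cancellative monoid, arXiv:1201.5496.
\bibitem[S2]{S2} K. Saito, The skew-growth function on the monoid of square matrices, arXiv:1208.3727.
\end{thebibliography}

\end{document}
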